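# Exact Avalanche Exponents for Rice Piles and Dragged Interfaces with Heavy-Tailed Thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The avalanche and transport exponents of the undirected Oslo rice pile are found exactly when the toppling thresholds have a power-law tail of index $1<\alpha<5$. We prove, without any scaling hypothesis, that the avalanche dimension is $D=2\alpha/(\alpha-1)$ for both boundary and uniform driving. A boundary driven pile of size $L$ has avalanche size exponent $\tau=2-1/D$ and surface roughness $L^{D-2}$, and a typical grain crosses it with velocity $L^{2-D}$. The exponents vary continuously with $\alpha$ even for $\alpha>3$, where the thresholds have finite variance and the angle of repose is finite.

---

A slowly fed pile of long-grained rice relaxes through avalanches of all sizes [1], which makes it a laboratory example of self-organized criticality [2]. The Oslo model [3] describes such a pile by local slope thresholds that are redrawn at each toppling. Paczuski and Boettcher [4] mapped this model onto an elastic line dragged by one end through a random medium. Assuming finite-size scaling, they expressed the avalanche size exponent, the surface roughness and the transport velocity in terms of one number, the avalanche dimension $D$. They argued that $D$ is independent of the driving and took its value from simulations. Much larger simulations have since led Grassberger, Dhar and Mohanty [5] to conjecture $D=9/4$. Dhar [6] characterized the steady state, and Pruessner [7] solved the totally directed model. We know of no published proof, however, of the value of $D$ or $\tau$ in an undirected Oslo pile with random thresholds. For the related activated random walk on an interval, Johnson, Junge and Meisel [8] recently proved that avalanches span the system with probability much larger than $1/L$. The existence of the exponents is still a conjecture there.

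Here we compute $D$ and prove the static and transport relations of Ref. [4] for a one-parameter family of Oslo piles. The rules are unchanged, but the threshold distribution has a power-law tail. The answer can be guessed as follows. Releasing a slope $t$ over a distance $R$ sweeps an area $R^2t$ of the medium. This area contains another threshold of size $t$ when $R^2t^{1-\alpha}\sim1$, which gives an area $R^{2\alpha/(\alpha-1)}$. The main work is to show that all the smaller thresholds, which for $\alpha>3$ carry nearly the whole slope of the pile, act together as a deterministic force. The original two-valued thresholds are not covered by our result.

The model is the following. Sites $x=1,\dots,L$ carry heights $h(x)$ and slopes $z(x)=h(x)-h(x+1)$, with $h(L+1)=0$. All sites whose slope exceeds their threshold topple in parallel. A toppling moves the top grain from $x$ to $x+1$, or out of the pile if $x=L$, and draws a new threshold at $x$. When the pile is at rest, a grain is added at $x=1$. The thresholds are independent copies of a positive integer $\eta$ with

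$$p(t)\equiv P(\eta>t)=t^{-\alpha+o(1)}\quad(t\to\infty),\qquad 1<\alpha<5. \tag{1}$$

The size $s$ of an avalanche is its number of topplings. The sites that topple form an interval $[1,r]$. Define

$$\chi=\frac{2}{\alpha-1},\qquad D=2+\chi=\alpha\chi,\qquad \tau=2-\frac1D=\frac32+\frac1{2\alpha}. \tag{2}$$

Our $\chi$ is the exponent called $\chi_{pile}$ in Ref. [4]. The condition $\alpha<5$ means $\chi>1/2$.

We prove the following for the stationary pile, with $\epsilon>0$ and $1\le q<\alpha$ fixed. The avalanches obey

$$P(r\ge R)=R^{1-D+o(1)}\qquad (R\le L), \tag{3}$$

$$P(s\ge S)=S^{1-\tau+o(1)}\qquad (S\le L^{D-\epsilon}), \tag{4}$$

$$\langle s^q\rangle=L^{1+(q-1)D+o(1)}. \tag{5}$$

In Eqs. (3) and (4) the $o(1)$ refers to $R,S\to\infty$ and is uniform in $L$. Next, there are numbers $\kappa_L$ such that, for any nonrandom profiles $a_L$, with probability tending to one,

$$\max_x|h(x)-\kappa_L(L+1-x)|\le L^{\chi+\epsilon},\qquad \frac1L\sum_x|h(x)-a_L(x)|\ge L^{\chi-\epsilon}. \tag{6}$$

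If $\alpha>3$, then $\kappa_L$ has a finite limit. The transit time $\mathcal T$ of a grain, counted in added grains, satisfies

$$L^{2-D-\epsilon}\le L/\mathcal T\le L^{2-D+\epsilon} \tag{7}$$

with probability tending to one. Finally, if the pile is driven instead by raising the slope by one at a uniformly chosen site, then

$$\langle s^q\rangle=L^{2+(q-1)D+o(1)}, \tag{8}$$

with the same $D$.

We start from the mapping of Ref. [4]. Let $H(x)$ count the topplings at $x$, let $H(0)$ count the added grains, and put $H(L+1)=H(L)$. Then

$$h(x)=H(x-1)-H(x),\qquad z(x)=\Delta H(x)\equiv H(x-1)-2H(x)+H(x+1). \tag{9}$$

The threshold at $x$ is $\eta_x=\eta(x,H(x))$, where the $\eta(x,k)$ are independent copies of $\eta$. We define them for all $(x,k)\in\mathbb Z^2$ and call $\eta(x,\cdot)$ column $x$. An integer function $u$ on an interval is *stable* if $\Delta u(x)\le\eta(x,u(x))$ at every interior site.

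Three standard properties of such interfaces are needed. First, the minimum of two stable functions is stable. Second, there is the no-passing rule [9]: if $u$ is stable and $H\le u$ on an interval, topplings preserve this inequality as long as it holds at the ends. Both follow because lowering the neighbors of a site lowers its Laplacian. Third, there is tilt symmetry [10]: for any nonrandom integer function $g$, the medium $\eta(x,k+g(x))$ has the same law as $\eta(x,k)$.

Concave functions are stable. Also $\eta(x,k)=o(|k|)$ almost surely, because $\langle\eta\rangle<\infty$. Consider the stable functions on an interval of length $\ell$ that have given end values and lie below a fixed constant. The minimum $-m$ of such a function obeys $m\le C+\ell^2o(m)$, so they are bounded below. Hence there is a least stable function with the given ends, which we call *taut*. Taking minima shows that it lies below every stable function with higher ends, and that its restrictions to subintervals are taut. It is also convex. Indeed, lowering $u(x)$ by one must destabilize $x$, so $\Delta u(x)+2>1$.

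In the same way, for $n\in\mathbb Z$ let $H_n$ be the least stable function on $[0,L+1]$ with $H_n(0)=n$ and $H_n(L+1)=H_n(L)$. It is nondecreasing in $n$. It is taut, since a lower competitor would remain stable if its value at $L+1$ were reduced to its value at $L$. By no-passing, an added grain takes $H_n$ to $H_{n+1}$. The sequence $H_n-n$ is stationary and ergodic under vertical shifts of the medium. A pile started empty coincides with $H_n$ as soon as $H_n\ge0$, so this sequence is the stationary pile. The event $H_0=g$ depends only on the $\eta(x,k)$ with $k\le g(x)$. The thresholds drawn in later topplings are therefore independent copies of $\eta$.

Write $\delta=H_1-H_0$. For every $f\ge0$,

$$\langle\delta(x)\rangle=1,\qquad \langle f(\eta_x)\,\mathbf 1\{\delta(x)>0\}\rangle\le\langle\delta(x)\rangle\langle f(\eta)\rangle, \tag{10}$$

where $\eta_x$ may be taken either before or after the avalanche. The first relation is the conservation law of Ref. [4]. It holds because $\delta(x)-1$ is bounded below and is the difference of two identically distributed variables; clip both at $\pm M$ and let $M\to\infty$. For the second, sum $f(\eta_x)\mathbf 1\{\delta(x)>0\}$ over $m$ successive avalanches. Each $\eta(x,k)$ with $H_0(x)\le k\le H_m(x)$ appears at most once. Divide by $m$, and apply the ergodic theorem and the law of large numbers.

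We now study taut functions in the truncated medium $\eta\wedge t=\min(\eta,t)$, $t\ge1$, where $0\le\Delta u\le t$. Let $N$ be a large parameter, and let the truncation levels, block numbers and lengths below be at most fixed powers of $N$. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(N^{-B})$ for every $B$.

Call $\eta\wedge t$ *$(\ell,\sigma)$-flat* if there is a nonrandom $\kappa\in[0,t]$ with the following property. Uniformly over nonrandom intervals of length at most $\ell$ and nonrandom end values, the taut function satisfies w.o.p.

$$\Big|\sum_{x\in I}(\Delta u(x)-\kappa)\Big|\le\sigma\quad\text{for every interval $I$ of interior sites.} \tag{11}$$

On an interval of length $j$, Eq. (11) puts the first and last increments of $u$ within $\sigma$ of the chord slope $\mp\,\kappa(j-1)/2$. It also puts $u$ within $\sigma j$ of the parabola of curvature $\kappa$ with the same ends. By a union bound, Eq. (11) holds simultaneously for polynomially many intervals and end values. A taut function in a truncated medium stays within a polynomial distance of its chord, so the union bound covers the random end values of all its pieces.

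The first step shows that fluctuations add like independent errors.

*(i) If $\eta\wedge t$ is $(\ell,\sigma)$-flat and $\sigma\ge t$, then it is $(K\ell,\,C\sigma\sqrt K\log N)$-flat for integer $K\ge1$, with $C$ an absolute constant.*

To prove this, fix $j\le K$. Let $Y$ be the maximum of $u(j\ell)$ over stable $u$ on $[0,j\ell]$ with $u(0)=0$ and $u(1)\le0$. For the taut function on block $i$, the interval $[(i-1)\ell,i\ell]$, with end values $a,b$, put

$$\lambda_i(a,b)=\frac{b-a}{\ell}-(\text{first increment}),\qquad \rho_i(a,b)=(\text{last increment})-\frac{b-a}{\ell}+\eta(i\ell,b)\wedge t .$$

These numbers lie in $[0,t\ell]$, and different blocks are independent. Making $u$ taut in each block preserves the constraints on $u$. So $Y$ is the maximum of $a_j$ over integer sequences with

$$a_{i+1}-2a_i+a_{i-1}\le\ell\,[\rho_i(a_{i-1},a_i)+\lambda_{i+1}(a_i,a_{i+1})],\qquad 0\le i<j, \tag{12}$$

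where $a_{-1}=a_0=0$ and $\rho_0=0$. Let $\hat Y$ be the same maximum after all $\lambda_i,\rho_i$ with $i\ge1$ are clipped to within $2\sigma$ of $\kappa(\ell-1)/2$. In both problems the zero sequence is allowed and second differences are at most $t\ell^2$. Optimal sequences therefore have $|a_i|\le t\ell^2K^2$. By flatness, w.o.p. no clipping occurs in this range, and then $Y=\hat Y$.

Now change the columns of block $m$ arbitrarily. With $c=\lceil4\sigma\rceil$, replace an allowed sequence of the clipped problem by

$$a_i-c\ell\,[(i-m+1)_++(i-m)_+].$$

This lowers the left side of Eq. (12) by $c\ell$ at $i=m-1$ and $i=m$, which compensates for the changes in $\lambda_m$ and $\rho_m$. On the later blocks it subtracts a fixed integer affine function of $x$. The new sequence is thus allowed once the later columns are tilted by that function, and the tilt does not change their law. The endpoint has dropped by at most $2cj\ell$. Consequently the conditional mean of $\hat Y$ given blocks $1,\dots,m$ varies by at most $2cj\ell$ as a function of block $m$.

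The Azuma–Hoeffding inequality says that a martingale with $j$ increments bounded by $b$ moves by more than $yb\sqrt j$ with probability at most $2e^{-y^2/2}$. With $\mu_j=\langle\hat Y\rangle/(j\ell)$, it gives w.o.p.

$$|Y/(j\ell)-\mu_j|\le\sigma'\equiv2c\sqrt K\log N .$$

Let $u$ be taut on $[0,j\ell]$ with ends $0,b$, and let $y$ be an integer. Then $u(1)\le y$ exactly when the maximum defining $Y$, taken with the constraint $u(1)\le y$, is at least $b$. By tilt symmetry that maximum has the law of $Y+yj\ell$. Hence w.o.p. the first increment of $u$ is within $\sigma'+1$ of $b/(j\ell)-\mu_j$. By reflection, the last is equally close to $b/(j\ell)+\mu_j$. So w.o.p. a taut function of length $j\ell$ has $\sum\Delta u=2\mu_j+O(\sigma')$.

Splitting such a function in two gives $|\mu_{i+j}-\mu_i-\mu_j|\le\gamma=O(\sigma')$ for $i+j\le K$. Put $e_j=\mu_j-j\mu_K/K$ and $E=\max|e_j|$. Doubling gives $|e_j|\le(E+\gamma)/2$ for $j\le K/2$. Since $e_K=0$, we have $|e_j|\le|e_{K-j}|+\gamma$ for $K/2<j<K$. Thus $E\le3\gamma$.

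It follows that any $j\ell$ consecutive sites contribute $\kappa'j\ell+O(\sigma')$ to $\sum\Delta u$, where $\kappa'=2\mu_K/(K\ell)$. The case $j=1$ shows that $|\kappa-\kappa'|\ell=O(\sigma')$, so Eq. (11) handles a remainder of fewer than $\ell$ sites. Replacing $\kappa'$ by $\min(\kappa',t)$ can only reduce the error. This proves (i).

The second step raises the truncation level.

*(ii) Suppose that $\eta\wedge t$ is $(\ell,\sigma)$-flat, that $t\le t'\le\sigma$, and that $\ell^2\sigma p(t)\le N^{-c}$ for a fixed $c>0$. Then $\eta\wedge t'$ is $(\ell,2M\sigma)$-flat, with $M=\lceil\log N\rceil$.*

Let $u$ be taut for $\eta\wedge t'$, and call a site *strong* if $\eta(x,u(x))>t$. A piece of $u$ with no strong interior site is stable for $\eta\wedge t$. It is then taut for $\eta\wedge t$, because that medium has fewer stable functions. So w.o.p. every interval containing $m$ strong sites obeys Eq. (11) with error at most $(m+1)\sigma+mt'\le(2m+1)\sigma$.

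It remains to exclude $M$ strong sites. Up to the $M$th one, $u$ would stay within $2M\sigma\ell$ of the parabola of curvature $\kappa$ that shares its first two values. There are polynomially many such tubes, each with at most $5M\sigma\ell^2$ lattice points over the interior sites. A given tube contains $M$ thresholds above $t$ with probability at most $(5MN^{-c})^M$. This is smaller than every power of $N$, which proves (ii).

Alternating the two steps gives the central estimate. If $t$ is at least a positive power of $N$, then for every $\epsilon>0$ and $\ell\ge t^{1/\chi}$,

$$\eta\wedge t\ \text{ is }\ \Big(\ell,\ t^{1+\epsilon}\big(\ell/t^{1/\chi}\big)^{1/2}\Big)\text{-flat}. \tag{13}$$

To see this, fix integers $J>k_0>\alpha/(\alpha-1)$, and set $t_k=t^{k/J}$ and $K=\lceil t^{1/(\chi J)}\rceil$. We claim that $\eta\wedge t_k$ is $(K^{k-k_0},\,t_kN^{o(1)})$-flat for $k_0\le k\le J$. For $k=k_0$ there are no interior sites and nothing to prove. Because $\chi>1/2$, we have $t_k\sqrt K\le2t_{k+1}$. So (i) extends flatness to the length $K^{k+1-k_0}$ with an error $\sigma=t_{k+1}N^{o(1)}$, which we may take to be at least $t_{k+1}$. Using $2/\chi=\alpha-1$,

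$$K^{2(k+1-k_0)}\,\sigma\,p(t_k)=t^{[\alpha-(\alpha-1)k_0]/J+o(1)} .$$

The exponent is negative, so (ii) raises the truncation to $t_{k+1}$. The induction has a fixed number of steps. It ends with error $t^{1+o(1)}$ at length $t^{(1-k_0/J)/\chi+o(1)}$. One more use of (i), with $J$ large enough, gives Eq. (13).

Equation (13) forces the line in the full medium to rest on large thresholds.

*(iii) For $0<\epsilon<\chi$, w.o.p. the taut function on $[0,N]$ with given ends has an interior site with $\eta(x,u(x))>N^{\chi-\epsilon}$.*

Put $t=N^{\chi-\epsilon}$. Then $t(N/t^{1/\chi})^{1/2}=N^{\chi-\epsilon+\epsilon/(2\chi)}$. Since $\chi>1/2$, the medium $\eta\wedge t$ is $(N,\sigma)$-flat with $\sigma=N^{\chi-2c}$ for some $0<c<\epsilon/2$. Let $\Pi$ be the parabola of curvature $\kappa$ with the given ends. If $u$ meets no threshold above $t$, it is taut for $\eta\wedge t$, and so $u\ge\Pi-\sigma N$.

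Let $t'=N^{\chi-c}$. Consider the points $(x,k)$ with $N/3\le x\le2N/3$ whose depth $d=\Pi(x)-k$ lies between $t'N/20$ and $t'N/10$. The expected number with $\eta(x,k)>t'$ is $N^{c(\alpha-1)+o(1)}$, so w.o.p. there is one. Join it to the two ends by taut functions of $\eta\wedge t$. By Eq. (11), the Laplacian at the junction is at most

$$\kappa+\frac dx+\frac d{N-x}+2\sigma\le t+0.45\,t'+2\sigma<t'.$$

The joined function is therefore stable for $\eta$. It passes below $\Pi-\sigma N$, which contradicts the minimality of $u$. This proves (iii).

To apply these estimates near the wall of an arbitrarily long pile, we must locate the line there. For $R\le L$ define

$$Q=\sum_{x\le R}x\,z(x)=H(0)-H(R)-R\,h(R+1)\ \ge0. \tag{14}$$

Let $\tilde H_n$ be the stationary pile in the medium whose columns $1,\dots,R$ are set to zero. It is independent of the original values in those columns, and it obeys the same conservation law. Since $\tilde H_0$ is stable for $\eta$, we have $H_0\le\tilde H_0$. Now continue $H_0$ linearly from $[R,R+1]$ back to the origin. The result is stable in the zeroed medium, starts at $-Q$, and lies below $H_0$ by convexity. Thus $\tilde H_{-Q}\le H_0\le\tilde H_0$.

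If $m/2<Q\le m$, some $\eta_x$ with $x\le R$ exceeds $m/(2R^2)$. It lies in the band between $\tilde H_{-m}$ and $\tilde H_0$, whose mean width is $m$. By independence,

$$P(m/2<Q\le m)\le R\,(m+1)\,p\big(m/(2R^2)\big).$$

Sum over dyadic $m$, using $\alpha>1$, and apply Markov's inequality to the width of the band. Suppose $R$ is at most a power of $N$. Then for each $B$ there is an $A$ such that $Q\le N^A$ and $\tilde H_0-H_0\le N^A$ on $[0,R+1]$, except with probability $O(N^{-B})$. This is uniform in $L$.

We may therefore condition on $\tilde H_0$ and take a union bound over the end values of all pieces of $H_0$ in $[0,R+1]$. In particular, (iii) holds for every such piece of length $N$. Also, let $t\ge R^\chi$. Use Eq. (13) with $N=t$ and $\ell=\lceil t^{1/\chi}\rceil+1$, and cut the line at its strong sites as in (ii). Each cut costs at most $\eta_x+t^{1+\epsilon/2}$. So w.o.p., for all intervals $I\subset[1,R]$,

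$$\Big|\sum_{x\in I}(z(x)-\kappa)\Big|\le t^{\epsilon}\,[\,t+W(I)\,],\qquad W(I)=\sum_{x\in I}\eta_x\mathbf 1\{\eta_x>t\}. \tag{15}$$

Here $\kappa$ depends on $t$ and $\epsilon$, but not on $R$ or $L$.

We can now count avalanches. By (iii), one that reaches $R$ must topple a site of $[1,R]$ with threshold above $R^{\chi-\epsilon}$, except with probability $O(R^{-B})$. Equation (10) limits the rate of such topplings:

$$P(r\ge R)\le R\,p(R^{\chi-\epsilon})+O(R^{-B})=R^{1-D+\alpha\epsilon+o(1)}.$$

This is the upper bound in Eq. (3). The lower bound follows by a union bound from the next statement.

*(iv) Let $T=\lceil R^{1+\chi+\epsilon}\rceil$. The probability that none of $T$ successive avalanches reaches $R$ tends to zero as $R\to\infty$, uniformly in $L\ge R$.*

The avalanches that reach $R$ cut the sequence of states into runs. By ergodicity, it suffices to show that runs of $G>T$ states occupy a vanishing fraction of the time. By Eq. (14), $Q$ increases by exactly one at each step within a run. Choose $A$ so that $P(Q>R^A)\to0$. Take $t=R^{\chi+\epsilon/2}$, and use Eq. (15) with a much smaller exponent $\epsilon'$. There are three kinds of long run.

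In runs with $G\ge2R^A+2$, at least half of the states have $Q>R^A$. These runs occupy a fraction at most $2P(Q>R^A)$. Shorter runs whose first or last state violates Eq. (15) occupy a fraction $O(R^{A-B})$ for every $B$. In the remaining runs, both end states obey $|Q-\kappa R(R+1)/2|\le Rt^{\epsilon'}(t+W)$, where $W=W([1,R])$. Since $Rt^{1+\epsilon'}=o(T)$, such a run with $G>T$ has

$$G\le2Rt^{\epsilon'}(W_{\rm first}+W_{\rm last}).$$

The first state follows an avalanche that topples all of $[1,R]$, and the last state precedes one. By Eq. (10), these runs occupy a fraction at most

$$4R^2t^{\epsilon'}\langle\eta\,\mathbf 1\{\eta>t\}\rangle=R^{-(\alpha-1)\epsilon/2}\,t^{\epsilon'+o(1)}\to0 .$$

This proves (iv) and completes Eq. (3).

The link between extent and size is the following.

*(v) The probability that an avalanche topples all of $[1,R]$ and has $s<R^{D-\epsilon}$ is $O(R^{-B})$ for every $B$.*

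Let $M=\lceil\log R\rceil$, $N=\lfloor R/M\rfloor$ and $t=N^{\chi-\epsilon/(2\alpha)}$. By (iii), w.o.p. the state after the avalanche has at least $M$ thresholds above $t$ in $[1,R]$. On the event in question, all of them are among the first $R^{D-\epsilon}$ thresholds drawn after the grain is added. These draws are independent, and $R^{D-\epsilon}p(t)\le1$ for large $R$. The chance of $M$ successes is thus at most $1/M!$, which proves (v).

To obtain the roughness of the surface, take $R=L$, $t\ge L^{\chi+\epsilon}$, and $T$ as in (iv). Suppose the pile contains a threshold above $t$. Then either none of the next $T$ avalanches reaches $L$, or one of them removes that threshold. The probability of this is at most $o(1)+TLp(t)=o(1)$. So $W=0$ with probability tending to one, and Eq. (15) gives

$$\max_x|h(x)-\kappa(L+1-x)|\le\sigma\equiv t^{1+\epsilon}. \tag{16}$$

With $t=L^{\chi+\epsilon}$ and $\kappa_L$ a median of $h(1)/L$, this gives the first part of Eq. (6), since $\epsilon$ is arbitrary. The single choice $t=(2L)^{\chi+\epsilon}$ serves for all sizes $L'\in[L,2L]$. Hence $|\kappa_{L'}-\kappa_L|\le L^{\chi-1+o(1)}$, and $\kappa_L$ converges when $\chi<1$, that is, when $\alpha>3$.

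For the second part of Eq. (6), note that $Q=\sum_xh(x)$ when $R=L$. Each value of $Q$ occurs at most once in a run, so its probability is at most $P(r=L)=L^{-1-\chi+o(1)}$. The probability that $Q$ lies within $L^{1+\chi-\epsilon}$ of $\sum_xa_L(x)$ therefore vanishes.

The size distribution now follows from conservation. For $S\le L^D$ take $R=\lfloor S^{1/D}\rfloor$. The mean number of topplings in $[1,R]$ is $R$, so

$$P(s\ge S)\le P(r\ge R)+R/S=S^{1-\tau+o(1)}.$$

For $S\le L^{D-\epsilon}$ take instead $R=\lceil S^{1/(D-\epsilon')}\rceil\le L$, with $\epsilon'\le\epsilon$ arbitrarily small. Then (v) gives $P(s\ge S)\ge P(r\ge R)-O(R^{-B})$. This proves Eq. (4), and with it the lower bound in Eq. (5).

To control larger avalanches, let $\Gamma=\max_x|\delta(x+1)-\delta(x)|$, so that $s\le L+L^2\Gamma$. Let $t\ge L^\chi$. Suppose that no toppled site has a threshold above $t$, either before or after the avalanche. Apply Eq. (15) to both states. The increments of $\delta$ on $[0,r+1]$ then differ from one another by at most $2t^{1+\epsilon}$. They sum to $-1$ if $r<L$, and the last one vanishes if $r=L$. In either case $\Gamma\le3t^{1+\epsilon}$. By Eq. (10),

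$$P(\Gamma>3t^{1+\epsilon})\le2\langle s\rangle p(t)+O(t^{-B}). \tag{17}$$

This holds for every $\epsilon>0$. Integrating the tail, and using $q<\alpha$ and $\alpha\chi=D$, gives

$$\langle\Gamma^q\,\mathbf 1\{\Gamma>L^{\chi+\epsilon}\}\rangle=o\big(\langle s\rangle L^{q\chi-D}\big). \tag{18}$$

On the complementary event $s\le2L^{D+\epsilon}$. Therefore

$$\langle s^q\rangle\le\langle s\rangle L^{(q-1)D+o(1)}. \tag{19}$$

Since $\langle s\rangle=L$, Eq. (5) is proved.

Turning to transport, we consider a typical grain, because the mean transit time can be dominated by rare, deeply buried ones [11]. A grain can leave only in an avalanche with $r=L$. So $P(\mathcal T\le T)\le T\,P(r=L)$ for every $T$, and Eq. (3) gives the upper bound in Eq. (7).

For the lower bound, take $t=L^{\chi+\epsilon}$ and $\sigma$ as in Eq. (16), and follow $T=\lceil L^{1+\epsilon}\sigma\rceil$ avalanches. Let $H$ be the toppling count at any moment in this period, possibly in the middle of an avalanche. Let $u$ be taut for $\eta\wedge t$ on $[x-1,L+1]$, with the same ends as $H$. It is stable for $\eta$, so $H_0\le u$, and no-passing gives $H\le u$. The ends lie between $-Q$ and $T$, where $Q$ refers to time zero, so a union bound covers them. Comparing first and last increments, we find that w.o.p., at all these moments and for all $x$,

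$$h(x)=\sum_{y=x}^L\Delta H(y)\ge\sum_{y=x}^L\Delta u(y)\ge\kappa(L+1-x)-\sigma .$$

Grains more than one unit below this level never move, so no new grain gets beneath them. With probability tending to one, Eq. (16) holds at the end of the period. At most $L(2\sigma+2)$ of the $T$ new grains then remain in the pile. Every one of them with $\mathcal T>T$ does remain. By stationarity, $P(\mathcal T>T)\le L(2\sigma+2)/T+o(1)\to0$. This completes Eq. (7).

For uniform driving, step $n$ raises the slope at an independent uniform site $y_n$. Keep $H(0)=0$ and set $g_n(x)=\sum_{m=1}^n\min(x,y_m)$, so that $z=\Delta(H-g_n)$. The stationary process is now defined by taking $H_n-g_n$ to be the function $H_0$ of the tilted medium $\eta(x,k+g_n(x))$. By tilt symmetry each state has the same law as under boundary driving, a fact known for the original model [5,6]. Hence (iii), (v) and Eq. (15) still apply. The proof of Eq. (10) gives $\langle\delta(x)\mid y_1\rangle=\min(x,y_1)$, together with the same inequality for $f$. In particular $\langle s\rangle$ is of order $L^2$.

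The toppled sites now form an interval containing $y_1$. The function $\delta$ vanishes at its left neighbor. Either $\delta$ also vanishes at its right neighbor, or the last increment is zero. The added slope changes $\sum\Delta\delta$ by at most one. So Eqs. (17)–(19) hold as before, which gives the upper bound in Eq. (8).

For the lower bound, note that $\langle\delta(1)\mathbf 1\{y_1\ge L/2\}\rangle\ge1/2$ and $\delta(1)\le\Gamma$. By Eq. (18) with $q=1$, values $\delta(1)>L^{\chi+\epsilon}$ contribute $o(1)$ to this mean. So with probability at least $L^{-\chi-\epsilon}/3$, the avalanche topples all of $[1,L/2]$. By (v), $\langle s^q\rangle\ge L^{qD-\chi-O(\epsilon)}$. Since $\chi=D-2$, Eq. (8) follows. In the usual form $\langle s^q\rangle\sim L^{D(q+1-\tau_u)}$, it corresponds to $\tau_u=2-2/D=1+1/\alpha$.

The restriction $\alpha<5$ enters only in the proofs of Eq. (13) and (iii), where the square-root growth in (i) must be slower than growth with exponent $\chi$. Simulations with bounded thresholds indicate that the true growth exponent is near $1/4$ [5]. We therefore conjecture that Eq. (2) remains valid up to $\alpha=9$, where it gives $D=9/4$ and $\tau=14/9$, and that the usual Oslo exponents hold beyond that point. We have not proved this. Nor have we treated avalanche durations or the train model conjecture of Ref. [4].

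In summary, for every threshold law satisfying Eq. (1) the exponents exist and are known exactly. They obey the static and transport relations proposed in Ref. [4], and $D$ is the same for the two ways of driving. Each $\alpha$ defines its own universality class, with $D>5/2$ and $\tau>8/5$. Even a finite fourth moment of the thresholds, together with a finite angle of repose, does not fix the exponents of an Oslo pile.

Some of the ideas used here have antecedents in other problems. Balancing elasticity against the largest available disorder is a known heuristic for growth and directed polymers with power-law noise [12]. Heavy-tailed last-passage percolation with infinite variance was treated rigorously in Ref. [13]. Tail-dependent depinning exponents for a single dragged particle were found in Ref. [14], and pinning at arbitrarily large force by heavy-tailed obstacles was proved in Ref. [15]. Step (i) adapts the martingale method of first-passage percolation [16]. A union bound over boundary toppling numbers, and a mass balance that bounds the avalanche extent from below, both appear in Ref. [8].

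**References**

[1] V. Frette, K. Christensen, A. Malthe-Sørenssen, J. Feder, T. Jøssang, and P. Meakin, Nature **379**, 49 (1996).

[2] P. Bak, C. Tang, and K. Wiesenfeld, Phys. Rev. Lett. **59**, 381 (1987).

[3] K. Christensen, Á. Corral, V. Frette, J. Feder, and T. Jøssang, Phys. Rev. Lett. **77**, 107 (1996).

[4] M. Paczuski and S. Boettcher, Phys. Rev. Lett. **77**, 111 (1996).

[5] P. Grassberger, D. Dhar, and P. K. Mohanty, Phys. Rev. E **94**, 042314 (2016); arXiv:1606.02553.

[6] D. Dhar, Physica A **340**, 535 (2004); arXiv:cond-mat/0309490.

[7] G. Pruessner, J. Phys. A **37**, 7455 (2004); arXiv:cond-mat/0402564.

[8] T. Johnson, M. Junge, and J. Meisel, arXiv:2609.31843.

[9] A. A. Middleton, Phys. Rev. Lett. **68**, 670 (1992).

[10] O. Narayan and D. S. Fisher, Phys. Rev. B **48**, 7030 (1993).

[11] P. Pradhan and D. Dhar, Phys. Rev. E **73**, 021303 (2006); arXiv:cond-mat/0511237.

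[12] Y.-C. Zhang, Physica A **170**, 1 (1990); G. Biroli, J.-P. Bouchaud, and M. Potters, J. Stat. Mech. P07019 (2007).

[13] B. Hambly and J. B. Martin, Probab. Theory Relat. Fields **137**, 227 (2007).

[14] P. Le Doussal and K. J. Wiese, Phys. Rev. E **79**, 051105 (2009).

[15] P. Dondl, M. Jesenko, and M. Scheutzow, *Infinite pinning*, Bull. London Math. Soc. **54** (2022).

[16] H. Kesten, Ann. Appl. Probab. **3**, 296 (1993).
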